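\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Dom}{\mathbb D}
\newcommand{\p}{\partial}
\newcommand{\Nul}{\mathfrak N}
\newcommand{\mx}{\mathfrak m}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\ft}{\tilde f}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\sH}{\mathsf H}
\newcommand{\uloc}{\mathrm{ul}}
\newcommand{\Err}{\mathrm{Err}}
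\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Nonlinear Stability of Planar Boltzmann Shock Waves in the Whole Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q20; Secondary 35L67, 76L05, 76P05}
\keywords{3-D Boltzmann equation, planar shock waves, whole space, decay rate, duality}

\begin{abstract}
We prove that weak planar shock profiles of the hard-sphere Boltzmann equation, and weakly interacting composite waves of two such profiles, are asymptotically stable in the whole space $\R^3$. The perturbation of the composite wave is the sum of a planar part, which may carry any small mass, and a three-dimensional part, which only has to be small in $H^3$ with a velocity weight. The second part is subject to no $L^1$, anti-derivative or negative Sobolev condition, and it produces no shift. The solution converges uniformly to the wave at the rate $(1+t)^{-1/4}$, up to an arbitrarily small loss in the exponent. On $\R\times\mathbb T^2$, where Deng and Xu obtained convergence without a rate for shocks of comparable strengths, we obtain the same rate under a weaker condition on the strengths. The proof rests on an energy estimate for the gradient of solutions to the adjoint linearized equation.
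\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the Boltzmann equation for hard spheres,
\begin{equation}\label{be}
\p_tF+v\cdot\nabla_xF=Q(F,F),\qquad F(0,x,v)=F_0(x,v),
\end{equation}
for $t\ge0$, $v\in\R^3$ and $x=(x_1,x')\in\Dom:=\R\times\Sigma$. The cross-section $\Sigma$ is either $\R^2$ or a flat two-dimensional torus. The symmetrized collision operator is
\[
Q(F,G)=\frac12\int_{\R^3\times\mathbb S^2}|(v-v_*)\cdot\mathbf n|\,\big(F'G'_*+F'_*G'-FG_*-F_*G\big)\,dv_*\,d\mathbf n,
\]
where $v'=v-[(v-v_*)\cdot\mathbf n]\mathbf n$ and $v_*'=v_*+[(v-v_*)\cdot\mathbf n]\mathbf n$.

\subsection{Literature}
The energy method for viscous shocks of one-dimensional systems begins with the anti-derivative argument of Matsumura--Nishihara \cite{MN} and Goodman \cite{Go}, which needs perturbations of zero mass. Liu \cite{Liu} showed how a nonzero mass is divided between a shift and diffusion waves. Huang--Matsumura \cite{HM} carried this out for two Navier--Stokes shocks of comparable strengths.

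For the Boltzmann equation, weak shock profiles were constructed by Caflisch--Nicolaenko \cite{CN}, and with sharper bounds by M\'etivier--Zumbrun \cite{MZ}. In one dimension, Liu--Yu \cite{LY} proved their positivity and zero-mass stability, Yu \cite{Yu} obtained pointwise rates for general masses, and Wang--Wang \cite{WW1} treated two shocks. More recently, Wang--Yu \cite{WY} proved the stability of generic Riemann profiles with a time-dependent shift, and Choe--Kang--Kim \cite{CKK} studied the corresponding hydrodynamic limit.

The only multi-dimensional stability theorem for Boltzmann shocks that we know of is due to Deng--Xu \cite{DX}. It concerns two weak shocks of comparable strengths on $\R\times\mathbb T^2$ and gives convergence without a rate. Periodicity is essential to that proof. The transverse average is treated by anti-derivatives, and the remainder by the Poincar\'e inequality on $\mathbb T^2$.

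For fluid equations, results on periodic cylinders with time-dependent shifts are given in \cite{WW2,Me}. In the whole space, the theory described in \cite{Zu} yields stability under $L^1\cap H^s$ perturbations, provided a spectral condition holds. For weak shocks with artificial viscosity that condition is studied in \cite{FS}. The work closest to ours is the recent paper of Huang--Xu \cite{HX}. They prove, with no spectral assumption, that a single weak Navier--Stokes--Fourier shock in $\R^3$ is stable under perturbations small in $H^3\cap\dot H^{-1}$, with the rate $(1+t)^{-1/4}$. See \cite{Wa} for $H^2\cap\dot H^{-1}$. All these nonlinear whole-space results restrict the low frequencies of the perturbation.

\subsection{Goal and idea of the proof}
Our goal is to remove the transverse periodicity from the theorem of \cite{DX} without putting a low-frequency hypothesis in its place, and to obtain a rate of convergence. The result is Theorem \ref{mt}. The argument has four parts.

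First, we replace anti-derivatives by duality. An $\dot H^{-1}$ estimate for the linearized equation is dual to an $\dot H^1$ estimate for its adjoint, and the latter is a local energy estimate, valid for either cross-section. The positivity of its fluid part comes from the entropy form, a curl term and a monotone weight. This algebraic mechanism is that of Huang--Xu \cite{HX}, and weights of this kind go back to Goodman \cite{Go}. We establish it for the kinetic equation and for two shocks.

Second, we follow \cite{Liu,HM,DX} in assigning the planar mass to two shifts and a diffusion wave. Our diffusion wave includes both shear modes. We allow the low-frequency norm to grow like a small power of $t$, and the diffusion wave can then be treated perturbatively.

Third, decay comes from differentiating along a vector field that follows both shocks. For one shock, the time derivative in the moving frame plays this role in \cite{HX}.

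Finally, an $H^3(\R^3)$ perturbation $w$ need not lie in $\dot H^{-1}$, but its transverse gradient does. We apply the linear theory to that gradient, and we prove only a polynomial growth bound for $w$ itself. In the two transverse variables $\dot H^1$ just fails to embed in $L^\infty$. Interpolation therefore transfers almost all the decay of the gradient to a uniformly local norm of $w$, and this norm controls the nonlinearity.

Section \ref{S2} contains the ansatz and the main theorem. In Section \ref{S3} the theorem is reduced to a linear a priori estimate, which is proved in Section \ref{S4}.

\section{Ansatz and main result}\label{S2}

\subsection{Notations}
Throughout,
\[
\tau=1+t,\qquad \nabla'=(\p_2,\p_3),\qquad \jv=(1+|v|^2)^{1/2},\qquad y_\pm=\max(\pm y,0).
\]
The inner product and norm of $L^2_v$ are $\langle\cdot,\cdot\rangle$ and $|\cdot|$. We put $|f|_\nu=|\jv^{1/2}f|$ and $|f|_*=|\jv^{-1/2}f|$. The $H^n(\Dom)$ norms built on these three velocity norms are $\|f\|_n$, $\|f\|_{n,\nu}$ and $\|f\|_{n,*}$, and the index $n=0$ is omitted. We write $\|f\|_{\dot H^{-1}}$ for the least constant $C$ such that $|\int\langle f,z\rangle dx|\le C\|\nabla z\|$ for all $z\in H^1$.

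A function is \emph{planar} if it is independent of $x'$. Sobolev norms of planar functions are taken over $x_1\in\R$. Constants may depend on $\Sigma$ and on the exponent $\kappa$ fixed in Theorem \ref{mt}. They never depend on the wave or the data.

\subsection{Macro-micro decomposition}
By Galilean invariance and scaling, we take the state between the shocks to be $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. With $F=\mu+\sqrt\mu f$, equation \eqref{be} becomes
\begin{equation}\label{feq}
\Lambda f=\Gamma(f,f),\qquad \Lambda:=\p_t+v\cdot\nabla+L,
\end{equation}
where $\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$ and $L=-2\Gamma(\sqrt\mu,\cdot)$. Let $P$ be the orthogonal projection onto $\Nul=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\sqrt\mu$, and let $P^\perp=I-P$.

We use the following classical facts; see \cite[Chapter 3]{Gl} and \cite[Lemma B.1]{LY}. The operator $L$ is symmetric with kernel $\Nul$. It differs by a bounded operator on $L^2_v$ from multiplication by a function comparable to $\jv$. Moreover $P\Gamma=0$, and for some $\sigma>0$,
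\begin{gather}
\langle Lf,f\rangle\ge\sigma|P^\perp f|_\nu^2,\label{coer}\\
|\Gamma(f,g)|_*\le C(|f|_\nu|g|+|f||g|_\nu),\qquad |\Gamma(f,g)|\le C|\jv f|\,|\jv g|.\label{Gam}
\end{gather}
Both bounds in \eqref{Gam} follow from the Cauchy--Schwarz inequality and the change of variables $(v,v_*)\mapsto(v',v_*')$. They also hold for the gain part $\Gamma_+$, and $\Gamma_+(\sqrt\mu,\cdot)$ is bounded on $L^2_v$. It follows from these facts that $|\jv L^{-1}g|\le C|g|$ for $g\in\Nul^\perp$.

The symmetric operator $A=Pv_1$ on $\Nul$ has the simple eigenvalues $\lambda_1=-\sqrt{5/3}$ and $\lambda_3=\sqrt{5/3}$. Its corresponding unit eigenvectors and its kernel are
\[
r_i=\frac1{\sqrt2}\Big(v_1+\frac{\lambda_i}5|v|^2\Big)\sqrt\mu\quad(i=1,3),\qquad
\Nul_0=\operatorname{span}\{v_2,v_3,|v|^2-5\}\sqrt\mu .
\]
Let $P_0$ be the orthogonal projection onto $\Nul_0$.

For small $U\in\Nul$, let $M_U=\mu+\sqrt\mu\,\mx(U)$ be the Maxwellian determined by $P\mx(U)=U$. Its velocity and temperature are denoted by $u$ and $\theta$, with gas constant one. The map $\mx$ is smooth in every polynomially weighted $L^2_v$ norm. It satisfies $\mx(0)=0$ and $L\mx=\Gamma(\mx,\mx)$.

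\subsection{1-D shock profiles}
Consider a Lax 1-shock with right state $\mu$ and a Lax 3-shock with left state $\mu$. Let $s_i$ be their speeds and $\delta_i$ the sizes of the jumps in the conserved quantities. We take $\delta=\delta_1+\delta_3$ small, so that $|s_i-\lambda_i|\le C\delta_i$, $s_1\le-1$ and $s_3\ge1$. The profiles $F^{s_i}(\xi,v)=\mu+\sqrt\mu f_i(\xi,v)$ solve
\begin{equation}\label{prof}
(v_1-s_i)f_i'+Lf_i=\Gamma(f_i,f_i),\qquad f_1(+\infty)=f_3(-\infty)=0.
\end{equation}
We allow $\delta_i=0$, in which case $f_i=0$ and $s_i=\lambda_i$.

We quote the following from \cite[Theorem 1.1]{MZ}. For small $\delta_i$ the profile exists. After a suitable translation, there is $c_1>0$ such that, for $0\le k\le4$ and $\pm\xi\ge0$,
\begin{equation}\label{MZ}
\begin{aligned}
\big|\p_\xi^k\big(F^{s_i}(\xi,v)-F^{s_i}(\pm\infty,v)\big)\big|&\le C\delta_i^{k+1}e^{-c_1\delta_i|\xi|}\mu(v)^{3/4}\quad\text{pointwise in }v,\\
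\big|\p_\xi^k\big(U^{s_i}-U^{s_i}_{NS}\big)(\xi)\big|&\le C\delta_i^{k+2}e^{-c_1\delta_i|\xi|}.
\end{aligned}
\end{equation}
Here $U^{s_i}$ denotes the conserved quantities of $F^{s_i}$, and $U^{s_i}_{NS}$ is the Navier--Stokes profile with the same end states. The normal velocity $u^{s_i}_{NS}$ of the latter is decreasing \cite{Gi}. Set
\[
m_i=-\sqrt2\,(u_{NS}^{s_i})'\ge0,\qquad \omega_i=\delta_i^2e^{-c_1\delta_i|\xi|}.
\]
Then $m_i\le C\omega_i$, $\int m_i\,d\xi\ge c\delta_i$, and $|\jv f_i^{(k)}|\le C\delta_i^{k-1}\omega_i$ for $1\le k\le4$.

\begin{Lem}\label{sw}
The profiles satisfy
\begin{equation}\label{dir}
|f_i'+m_ir_i|_\nu\le C\delta_i\omega_i,\qquad |f_i-\mx(Pf_i)|_\nu\le C\omega_i .
\end{equation}
Moreover, for $Y\in H^1(\R)$,
\begin{equation}\label{hardy}
\int\omega_i|Y|^2d\xi\le C\int\big(m_i|Y|^2+|Y'|^2\big)d\xi .
\end{equation}
\end{Lem}

\begin{proof}
Differentiating \eqref{prof} and using \eqref{coer} gives $|P^\perp f_i'|_\nu\le C\delta_i\omega_i$. Since $P(v_1-s_i)f_i'=0$, it follows that $(A-\lambda_i)Pf_i'=O(\delta_i\omega_i)$. Thus $f_i'$ is a multiple of $r_i$ up to $O(\delta_i\omega_i)$. By \eqref{MZ}, $\langle f_i',v_1\sqrt\mu\rangle=(u^{s_i}_{NS})'+O(\delta_i\omega_i)$, which identifies the multiple.

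The function $e=f_i-\mx(Pf_i)$ lies in $\Nul^\perp$ and solves $Le-\Gamma(f_i+\mx(Pf_i),e)=-(v_1-s_i)f_i'$. Pairing with $e$ gives the second bound in \eqref{dir}.

For \eqref{hardy}, integrate $|Y(\xi)|^2\le2|Y(\xi')|^2+2|\xi-\xi'|\int|Y'|^2$ against $\omega_i(\xi)m_i(\xi')$ and divide by $\int m_i$. It remains to note that $\int\omega_i$ and $\iint|\xi-\xi'|\omega_i(\xi)m_i(\xi')$ are both $O(\delta_i)$.
\end{proof}

Fix an initial half-distance $\ell\ge0$ and shifts $\alpha_1,\alpha_3$ with $\delta_i|\alpha_i|\le1$. Put
\[
\xi_1=x_1-s_1t+\ell,\qquad \xi_3=x_1-s_3t-\ell .
\]
From now on $F^{s_i}$, $f_i$ and $m_i$ are evaluated at $\xi_i+\alpha_i$, and $\omega_i$ at $\xi_i$. Since $\delta_i|\alpha_i|\le1$, this only changes the constants above. The composite wave is
\[
\bar F=F^{s_1}+F^{s_3}-\mu,
\]
and we write $\bar U=Pf_1+Pf_3$ and $\omega=\omega_1+\omega_3$. The interaction of the two shocks is measured by
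\begin{equation}\label{Idef}
\cI=\frac{\max(\delta_1,\delta_3)}{\sqrt{\delta_*}}\,e^{-c_1\delta_*\ell/2},\qquad\delta_*=\min(\delta_1,\delta_3),
\end{equation}
with $\cI=0$ if $\delta_*=0$.

\subsection{Construction of the ansatz}
Let $\alpha_2\in\Nul_0$ be small. Since $v_1\Nul_0\subset\Nul^\perp$, the operator $\mathsf D=P_0v_1L^{-1}v_1$ is symmetric and positive definite on $\Nul_0$. The diffusion wave
\[
\Theta=(4\pi\tau\mathsf D)^{-1/2}\exp\Big(-\frac{x_1^2}{4\tau}\mathsf D^{-1}\Big)\alpha_2
\]
has mass $\alpha_2$ and solves $\p_t\Theta=\mathsf D\p_1^2\Theta$. Its microscopic correction and the resulting flux error are
\[
d_1=L^{-1}\big(\Gamma(\Theta,\Theta)-v_1\p_1\Theta\big),\qquad \mathsf e=\mathsf D\p_1\Theta+Pv_1d_1 .
\]
Elements of $\Nul_0$ are even in $v_1$, and $L$ and $\Gamma$ commute with the reflection $v_1\mapsto-v_1$. Hence $P_0\mathsf e=P_0v_1L^{-1}\Gamma(\Theta,\Theta)=0$. Thus $\mathsf e$ takes values in $\operatorname{span}\{r_1,r_3\}$, where $A$ is invertible. Choose $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to one near the origin, and define the ansatz $\ft$ by
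\[
\Psi=-\chi\Big(\frac{x_1}\tau\Big)\int_0^{x_1}A^{-1}\mathsf e(t,y)\,dy,\qquad d=\Theta+d_1+\p_1\Psi,\qquad \ft=f_1+f_3+d .
\]

We also choose a smooth function $b_0$, with uniformly bounded derivatives, equal to $s_1$ on $(-\infty,-\frac12]$ and to $s_3$ on $[\frac12,\infty)$. The vector field that follows both shocks is
\[
T=\p_t+b\,\p_1,\qquad b=b_0(x_1/\tau).
\]
Every space-time derivative of $b$ of positive order is $O(\tau^{-1})$.

\begin{Lem}\label{ans}
For $0\le k\le3$ we have, pointwise in $(t,x_1)$,
\begin{gather}
|\jv\p_1^k\ft|+\tau|\jv\p_1^kT\ft|\le C(\delta+|\alpha_2|),\label{a1}\\
|\ft-\mx(\bar U)|_\nu\le C(\delta+|\alpha_2|)\big(\sqrt\omega+\tau^{-1/2}\big).\label{a2}
\end{gather}
Also $\|\jv d\|_2\le C|\alpha_2|\tau^{-1/4}$ and $\|\Psi\|\le C|\alpha_2|$. The residual $R=\Lambda\ft-\Gamma(\ft,\ft)$ has the form $R=R_0+\p_1R_1$, where $PR_0=0$ and
\begin{equation}\label{a3}
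\|R_j\|_3+\tau^{1/2}\|TR_j\|_2\le C(|\alpha_2|+\cI)\tau^{-1},\qquad j=0,1.
\end{equation}
\end{Lem}

\begin{proof}
Put $d_2=d-\Theta$. Using \eqref{prof} and $A\Theta=0$, we find
\begin{align*}
R_1&=\mathsf e+\p_t\Psi+A\p_1\Psi=(1-\chi)\mathsf e+\p_t\Psi-\tau^{-1}\chi'\int_0^{x_1}\mathsf e\,dy,\\
R_0&=\big[\p_td_1+P^\perp v_1\p_1d_2-\Gamma(2\Theta+d_2,d_2)\big]-2\Gamma(f_1+f_3,d)-2\Gamma(f_1,f_3).
\end{align*}

Say that a planar function $g$ has \emph{order} $m$ if $\|\jv\p_t^i\p_1^jg\|\le C_{ij}|\alpha_2|\tau^{-m-i-j/2}$ for all $i,j\ge0$. The same bounds then hold in $L^\infty_{x_1}$ with an extra factor $\tau^{-1/4}$. The functions $\tau^{1/2}\Theta$, $\tau d_1$ and $\tau\mathsf e$ are Schwartz functions of $x_1/\sqrt\tau$. Also $\Psi=\tau^{-1/2}\chi(x_1/\tau)\mathsf E(x_1/\sqrt\tau)$, with $\mathsf E$ bounded and $\mathsf E'$ Schwartz. Therefore
\[
\Psi,\ \Theta,\ d_1,\ d_2,\ R_1\quad\text{have orders}\quad 0,\ \tfrac14,\ \tfrac34,\ \tfrac34,\ 1 .
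\]
This gives the bounds on $d$ and $\Psi$. It also gives \eqref{a3} for $R_1$ and, by \eqref{Gam}, for the bracket in $R_0$.

Next let $\psi_1=\delta_1e^{-c_1\delta_1(\xi_1)_+/2}$ and $\psi_3=\delta_3e^{-c_1\delta_3(\xi_3)_-/2}$. If $x_1\ge-\tau/2$, then $\xi_1\ge(t-1)/2$, and a symmetric statement holds for $\xi_3$. Hence
\begin{equation}\label{env}
\psi_1\le C\tau^{-1}\ \text{ on }\{x_1\ge-\tau/2\},\qquad \psi_3\le C\tau^{-1}\ \text{ on }\{x_1\le\tau/2\}.
\end{equation}
The function $Tf_i=(b-s_i)f_i'$ is supported in the corresponding half-line, and $\omega_i\le\psi_i^2$. Thus
\begin{equation}\label{env2}
|\jv\p_1^kf_i|+\tau|\jv\p_1^kTf_i|\le C\psi_i,\qquad0\le k\le3,
\end{equation}
and \eqref{a1} follows. Estimate \eqref{a2} follows from \eqref{dir}, the bound $|d|_\nu\le C|\alpha_2|\tau^{-1/2}$, and
\[
|\mx(Pf_1)+\mx(Pf_3)-\mx(\bar U)|_\nu\le C\psi_1\psi_3\le C\delta\tau^{-1}.
\]

On $|x_1|\le\tau/2$ both $\psi_i$ are $O(\tau^{-1})$. Outside this interval, the norms of $d$ and its derivatives decay faster than any power of $\tau$. This proves \eqref{a3} for $\Gamma(f_1+f_3,d)$.

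Finally, $(\xi_1)_++(\xi_3)_-$ is at least $|\xi_1|$, and at least $\xi_1-\xi_3\ge2(t+\ell)$. So if $\delta_*>0$,
\[
\|\psi_1\psi_3\|_{L^2(\R)}\le C\delta_1\delta_3\delta_*^{-1/2}e^{-c_1\delta_*(t+\ell)/2}=C\cI\,\delta_*e^{-c_1\delta_*t/2}\le C\cI\tau^{-1}.
\]
With \eqref{env2}, this proves \eqref{a3} for $\Gamma(f_1,f_3)$.
\end{proof}

\subsection{Main theorem}
We consider initial data
\begin{equation}\label{data}
F_0=\bar F|_{t=0}+\sqrt\mu\,\big(\phi_0(x_1,v)+w_0(x,v)\big).
\end{equation}
On a torus we normalize this splitting by $\int_\Sigma w_0\,dx'=0$ and put $n_\Sigma=2$. For $\Sigma=\R^2$ we put $n_\Sigma=3$. We assume that $P\phi_0\in L^1(\R)$ and that
\begin{equation}\label{mass}
\alpha_2:=\int_\R P\phi_0\,dx_1\in\Nul_0 ,
\end{equation}
and we set $\Phi_0(x_1)=\int_{-\infty}^{x_1}P\phi_0\,dy-\alpha_2\mathbf 1_{\{x_1>0\}}$.

When both shocks are present, \eqref{mass} only fixes the shifts, as in \cite{Liu,HM,DX}. Indeed, a shift by $\alpha_i$ adds $\alpha_i$ times the jump of $Pf_i$ to the mass. By \eqref{dir}, these jumps are almost parallel to $r_1$ and $r_3$. So any small planar mass $\mathbf m$ relative to the unshifted wave determines $\alpha_1,\alpha_2,\alpha_3$ uniquely, with $\delta_1|\alpha_1|+|\alpha_2|+\delta_3|\alpha_3|\le C|\mathbf m|$.

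By a \emph{small solution} we mean $F=\mu+\sqrt\mu f$, where $f\in C([0,\infty);L^\infty_xL^2_v)$ solves \eqref{feq} in distributions, $\sup_x|f|_\nu$ is locally square integrable on $[0,\infty)$, and $\sup_{t,x}|f|\le\varepsilon_1$. Here $\varepsilon_1$ is a small universal constant.

\begin{Thm}\label{mt}
Let $\Sigma$ be $\R^2$ or a flat torus, and let $0<\kappa\le\frac1{16}$. There are $\varepsilon_0,C>0$, depending only on $\kappa$ and $\Sigma$, with the following property. Suppose that $\delta_1+\delta_3\le\varepsilon_0$, $\ell\ge0$, $\delta_i|\alpha_i|\le1$ for $i=1,3$, and that the data \eqref{data}--\eqref{mass} satisfy
\begin{equation}\label{small}
\varepsilon:=\cI+|\alpha_2|+\|\Phi_0\|+\|\jv\phi_0\|_2+\|\jv w_0\|_{n_\Sigma}\le\varepsilon_0 .
\end{equation}
Then \eqref{be} has a unique global small solution $F$. It is nonnegative if $F_0$ is, and for all $t\ge0$,
\begin{equation}\label{rate}
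\sup_{x\in\Dom}\Big|\frac{F-\bar F}{\sqrt\mu}(t,x)\Big|+\Big\|\frac{\nabla'F}{\sqrt\mu}(t)\Big\|_{n_\Sigma-1}\le C\varepsilon(1+t)^{-\frac14+2\kappa}.
\end{equation}
On a torus, $\|\mu^{-1/2}(F-\bar F)(t)\|_2$ obeys the same bound.
\end{Thm}

Taking one strength equal to zero and $\phi_0=0$ gives the following special case.

\begin{Cor}\label{cor}
Let $F^s$ be a shock profile with speed $s$ and strength at most $\varepsilon_0$. Let $F_0=F^s+\sqrt\mu\,w_0$ on $\R^3\times\R^3$, with $\varepsilon=\|\jv w_0\|_{H^3_xL^2_v}\le\varepsilon_0$. Then the solution is global and converges to the unshifted profile:
\[
\sup_{x\in\R^3}\big|\mu^{-1/2}\big(F(t,x,\cdot)-F^s(x_1-st,\cdot)\big)\big|\le C\varepsilon(1+t)^{-\frac14+2\kappa}.
\]
\end{Cor}

\begin{Rem}
To our knowledge these are the first stability results for Boltzmann shocks in $\R^3$. In contrast with the fluid results \cite{HX,Wa,Zu}, $w_0$ need not belong to any $L^p$ with $p<2$ or to any $\dot H^{-s}$ with $s>0$. For such data we do not claim that the $L^2_x$ norm of the perturbation stays bounded; compare Remark \ref{rem}.
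\end{Rem}

\begin{Rem}
On $\R\times\mathbb T^2$, Theorem \ref{mt} adds a rate to \cite{DX} and uses two derivatives instead of three. It also weakens the assumption $\delta_1\simeq\delta_3$, under which $\cI\le C\sqrt\delta$. For $\ell=0$ it suffices that $\max(\delta_1,\delta_3)^2\ll\min(\delta_1,\delta_3)$, and every pair of small strengths is allowed when $\ell$ is large.

The two statements also differ in other ways. Our $\Phi_0$ includes the two transverse momenta, after their mass is removed. Both our hypothesis and our conclusion use the weight $\mu^{-1/2}$, whereas \cite{DX} uses a slightly colder Maxwellian. We assert no uniform bound on anti-derivatives.
\end{Rem}

\section{Preliminaries and formulation of the problem}\label{S3}

\subsection{A useful lemma}
We need a version of Kawashima's compensating functional \cite{Ka}; see also \cite{Gu}.

\begin{Lem}\label{kaw}
There is a quadratic functional $I$, with $|I(W)|\le C\|W\|\|\nabla W\|$, such that solutions of $\p_tW+v\cdot\nabla W=G$ satisfy
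\[
\frac d{dt}I(W)+c\|\nabla PW\|^2\le C\big(\|\nabla P^\perp W\|^2+\|G\|_*^2\big).
\]
\end{Lem}

\begin{proof}
Write $PW=(\mathsf a+\mathsf b\cdot v+\mathsf c(|v|^2-3))\sqrt\mu$ and $e=\|\nabla P^\perp W\|+\|G\|_*$. Let $I_1=\int\langle P^\perp W,v\cdot\nabla PW\rangle dx$. The equation and one integration by parts give
\[
I_1'=-\|P^\perp v\cdot\nabla PW\|^2+O\big(e\|\nabla PW\|+e^2\big).
\]
For a unit vector $\zeta\in\R^3$, the function $P^\perp(v\cdot\zeta)PW$ does not depend on $\mathsf a$, and it vanishes only if $\mathsf b=0$ and $\mathsf c=0$. By Plancherel's theorem, $\|P^\perp v\cdot\nabla PW\|\ge c\|\nabla(\mathsf b,\mathsf c)\|$.

Next, $\p_t\mathsf a+\dv\mathsf b$ and $\p_t\mathsf b+\nabla(\mathsf a+2\mathsf c)$ are $O(e)$ in $L^2$. Hence $I_2=\int\mathsf b\cdot\nabla\mathsf a\,dx$ satisfies
\[
I_2'\le-\tfrac12\|\nabla\mathsf a\|^2+C\|\nabla(\mathsf b,\mathsf c)\|^2+Ce^2 .
\]
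Take $I=I_1+\eta I_2$ with $\eta$ small.
\end{proof}

\subsection{Function spaces}
A \emph{tube} is a set $\R\times\square$. Here $\square$ is a unit lattice square if $\Sigma=\R^2$, and $\square=\Sigma$ otherwise. Let $\|p\|_n^{\uloc}$ and $\|p\|_{n,\nu}^{\uloc}$ be the suprema over all tubes of the corresponding $H^n$ norms. For either velocity norm,
\begin{equation}\label{ul}
\sup_x|p|\le C\|p\|_2^{\uloc},\qquad \|p\|_n^{\uloc}\le\|p\|_n .
\end{equation}
If $\Sigma=\R^2$ and $0<\vartheta<1$, then also
\begin{equation}\label{GN}
\|p\|_n^{\uloc}\le C_\vartheta\|p\|_n^\vartheta\|\nabla'p\|_n^{1-\vartheta}.
\end{equation}
To see this, apply the Gagliardo--Nirenberg inequality
\[
\|p\|_{L^2(\square)}\le\|p\|_{L^{2/\vartheta}(\R^2)}\le C_\vartheta\|p\|_{L^2(\R^2)}^\vartheta\|\nabla'p\|_{L^2(\R^2)}^{1-\vartheta}
\]
to each derivative of $p$, and then use H\"older's inequality in $x_1$.

To a time-dependent function we attach sequences indexed by $j\ge0$:
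\[
\cX_n(W)_j=\sup_{[j,j+1]}\|W\|_n+\Big(\int_j^{j+1}\|W\|_{n,\nu}^2dt\Big)^{1/2},\qquad
\cX^*_n(G)_j=\Big(\int_j^{j+1}\|G\|_{n,*}^2dt\Big)^{1/2}.
\]
The sequence $\cU_n(p)$ is defined like $\cX_n(p)$, using the tube norms. For a sequence $a$, let $[a]_{q,\beta}$ be the $\ell^q$ norm of $(1+j)^\beta a_j$. Products and minima of sequences are taken termwise.

\begin{Lem}\label{prod}
For $n=1,2$ put $\cB_n(p,V)=\min\{\cU_2(p)\cX_n(V),\ \cU_n(p)\cX_2(V)\}$. Then
\begin{gather}
\cX_n^*(\Gamma(p,V))\le C\cB_n(p,V),\label{p1}\\
\int_j^{j+1}\!\!\int_\Dom|\Gamma(p,V)|_*|Y|\,dx\,dt\le C\cB_n(p,V)_j\Big(\int_j^{j+1}\|Y\|^2\|\p_1Y\|^2dt\Big)^{1/4}.\label{p2}
\end{gather}
\end{Lem}

\begin{proof}
On a tube we have $H^2\subset L^\infty$ and $H^1\subset L^4$, so multiplication maps $H^2\times H^n$ to $H^n$. Combine this with \eqref{Gam}, sum the squares over the tubes, and integrate in time. This gives \eqref{p1}.

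For scalar functions on a tube $\mathcal T=\R\times\square$,
\begin{align*}
\int_{\mathcal T}|pVY|\,dx&\le\sup_{x_1}\|Y\|_{L^2(\square)}\int_\R\|p\|_{L^4(\square)}\|V\|_{L^4(\square)}dx_1\\
&\le C\|p\|_{H^1(\mathcal T)}\|V\|_{H^1(\mathcal T)}\|Y\|_{L^2(\mathcal T)}^{1/2}\|\p_1Y\|^{1/2}_{L^2(\mathcal T)}.
\end{align*}
Apply this to the two products in the first bound of \eqref{Gam}. Sum over the tubes by H\"older's inequality with exponents $2,4,4$, and integrate in time. Since $\cU_1(p)\cX_1(V)\le\cB_n(p,V)$, we obtain \eqref{p2}.
\end{proof}

The norms in which we solve the problem are
\begin{align*}
N_\beta(W)&=[\cX_2(W)]_{2,-\beta}+[\cX_2(W)]_{\infty,\frac14-\beta}+[\cX_1(TW)]_{2,\frac12-\beta},\qquad\beta\in\{\kappa,2\},\\
N^{\uloc}(p)&=[\cU_2(p)]_{2,-2\kappa}+[\cU_2(p)]_{\infty,\frac14-2\kappa}+[\cU_1(Tp)]_{2,\frac12-2\kappa}.
\end{align*}
The functions $W\in C_tH^2_xL^2_v\cap C^1_tH^1_xL^2_v$ with $N_\beta(W)<\infty$ form a Banach space. The norm $N_\kappa$ expresses decay, while $N_2$ allows polynomial growth.

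Clearly $N^{\uloc}\le N_\kappa$. If $\Sigma=\R^2$, then \eqref{GN} with $\vartheta=\kappa/2$ gives, for either velocity norm,
\[
\tau^{-2\kappa}\|p\|_n^{\uloc}\le C\big(\tau^{-2}\|p\|_n+\tau^{-\kappa}\|\nabla'p\|_n\big).
\]
Since $T$ commutes with $\nabla'$, this yields the inequality that replaces the transverse Poincar\'e inequality:
\begin{equation}\label{key}
N^{\uloc}(w)\le CN(w),\qquad N(w):=N_2(w)+N_\kappa(\nabla'w).
\end{equation}

\subsection{The linear problem and the a priori estimate}
Let $\delta+|\alpha_2|$ be small, and consider
\begin{equation}\label{lin}
\Lambda W=2\Gamma(\ft,W)+G .
\end{equation}
Let $n\le2$, $\|W(0)\|_n<\infty$ and $\|G\|_{n,*}\in L^2_{\rm loc}$. Then there is a unique solution $W\in C_tH^n_xL^2_v$ with $\|W\|_{n,\nu}\in L^2_{\rm loc}$. This follows from the usual energy construction after mollifying $v\cdot\nabla$ in $x$. Indeed, that operator is skew, and $L+I-2\Gamma(\ft,\cdot)$ is bounded and coercive for $|\cdot|_\nu$. Since $|v_jf|_*\le|f|_\nu$, mollification also justifies the energy identities below. The same remarks apply to the backward adjoint equation in Section \ref{S4}.

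We write $\p_tW(0)$ for the value computed from \eqref{lin}. If $n=2$, $\|W(0)\|_{2,\nu}+\|\p_tW(0)\|_1<\infty$ and $\|\p_tG\|_{1,*}\in L^2_{\rm loc}$, then $\p_tW$ is the $H^1$ solution of the differentiated equation.

\begin{Prop}\label{ape}
Let $\delta+|\alpha_2|$ be small in terms of $\kappa$, and let $\beta\in\{\kappa,2\}$. Let $W$ solve \eqref{lin} with $\|W(0)\|_{2,\nu}<\infty$ and
\[
G=\sum_m\Gamma(p_m,V_m)-\iota R .
\]
Here the sum is finite, $\iota\in\{0,1\}$, and $\iota=0$ if $\Sigma=\R^2$. Then
\begin{align*}
N_\beta(W)\le C\Big(&\|W(0)\|_2+\|\p_tW(0)\|_1+\mathbf 1_{\beta=\kappa}\|PW(0)\|_{\dot H^{-1}}\\
&+\sum_mN^{\uloc}(p_m)N_\beta(V_m)+\iota(|\alpha_2|+\cI)\Big).
\end{align*}
\end{Prop}

\subsection{Proof of Theorem \ref{mt}}
We assume Proposition \ref{ape} for now.

\smallskip\noindent\emph{Step 1: the torus.}
The function $\phi=f-\ft$ has to solve
\[
\Lambda\phi=2\Gamma(\ft,\phi)+\Gamma(\phi,\phi)-R,\qquad\phi(0)=\phi^{\rm in}:=\phi_0+w_0-d(0).
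\]
The planar function $P\phi_0-Pd(0)$ is the derivative of
\[
\Phi_0+\Big(\alpha_2\mathbf 1_{\{x_1>0\}}-\int_{-\infty}^{x_1}\Theta(0,y)\,dy\Big)-\Psi(0),
\]
which is $O(\varepsilon)$ in $L^2$. Since $w_0$ has zero transverse mean, $\|Pw_0\|_{\dot H^{-1}}\le C\|w_0\|$. Thus $\|P\phi^{\rm in}\|_{\dot H^{-1}}+\|\jv\phi^{\rm in}\|_2\le C\varepsilon$.

Consider the closed set $\{V:\ V(0)=\phi^{\rm in},\ N_\kappa(V)\le C_1\varepsilon\}$. It contains $e^{-t}\phi^{\rm in}$ if $C_1$ is large. Map $V$ to the solution $W$ of \eqref{lin} with $W(0)=\phi^{\rm in}$ and $G=\Gamma(V,V)-R$. By \eqref{Gam}, \eqref{a1} and \eqref{a3}, $\|\p_tW(0)\|_1\le C\varepsilon$. Proposition \ref{ape} gives
\[
N_\kappa(W)\le C\varepsilon+C(C_1\varepsilon)^2 .
\]
The difference of the images of $V$ and $\check V$ has source $\Gamma(V+\check V,V-\check V)$. Its initial value and initial time derivative vanish. Its norm is therefore at most $CC_1\varepsilon N_\kappa(V-\check V)$.

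For $C_1$ large and then $\varepsilon_0$ small, the map is a contraction of the set. Its fixed point satisfies $N_\kappa(\phi)\le C\varepsilon$. Together with \eqref{ul} and the bound on $d$, this proves the estimates on a torus. If $w_0=0$, the iterates of $e^{-t}\phi^{\rm in}$ are planar, and so is $\phi$.

\smallskip\noindent\emph{Step 2: the whole space.}
Let $\phi$ be the planar solution given by Step 1 on the unit torus with $w_0=0$. As a function on $\R^3$ it satisfies $N^{\uloc}(\phi)\le C\varepsilon$. We look for $f=\ft+\phi+w$, where
\[
\Lambda w=2\Gamma(\ft,w)+\Gamma(2\phi+w,w),\qquad w(0)=w_0 .
\]
We work in the set $\{V:\ V(0)=w_0,\ N(V)\le C_2\varepsilon\}$, with $N$ as in \eqref{key}. It contains $e^{-t}w_0$ if $C_2$ is large. Map $V$ to the solution $W$ of \eqref{lin} with $W(0)=w_0$ and $G=\Gamma(2\phi+V,V)$.

Let $l\in\{2,3\}$. Since $\ft$ and $\phi$ are planar, $\p_lW$ solves \eqref{lin} with source $\Gamma(2\phi+2V,\p_lV)$. Its initial value satisfies
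\[
\|P\p_lw_0\|_{\dot H^{-1}}\le\|w_0\|.
\]
Also $\|\p_tW(0)\|_1+\|\p_t\p_lW(0)\|_1\le C\|\jv w_0\|_3$, by \eqref{Gam}. Apply Proposition \ref{ape} to $W$ with $\beta=2$, and to $\p_lW$ with $\beta=\kappa$. By \eqref{key},
\[
N(W)\le C\varepsilon+C\big(\varepsilon+N(V)\big)N(V).
\]
The difference of the images of $V$ and $\check V$ has source $\Gamma(2\phi+V+\check V,V-\check V)$. The $\p_l$ derivative of this source is
\[
\Gamma\big(2\phi+V+\check V,\p_l(V-\check V)\big)+\Gamma\big(V-\check V,\p_l(V+\check V)\big).
\]
Hence the difference has $N$ norm at most $C(1+C_2)\varepsilon N(V-\check V)$. For $C_2$ large and $\varepsilon_0$ small we obtain a fixed point with $N(w)\le C\varepsilon$. Now \eqref{rate} follows from \eqref{ul} and \eqref{key}.

\smallskip\noindent\emph{Step 3: uniqueness and positivity.}
By \eqref{ul}, the solutions just constructed are small solutions. Let $\zeta=\exp(-\eta\sqrt{1+|x|^2})$ with $\eta$ small, replacing $x$ by $x_1$ on a torus. The difference $e$ of two small solutions $f,\check f$ satisfies $\Lambda e=\Gamma(f+\check f,e)$. By \eqref{coer} and \eqref{Gam},
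\begin{equation}\label{uniq}
\frac d{dt}\|\zeta e\|^2+c\|\zeta e\|_\nu^2\le C(\eta+\varepsilon_1)\|\zeta e\|_\nu^2+C\Big(1+\sup_x\big(|f|_\nu^2+|\check f|_\nu^2\big)\Big)\|\zeta e\|^2 .
\end{equation}
Gronwall's inequality gives uniqueness.

For positivity let $e=(\sqrt\mu+f)_-$, so that $0\le e\le|f|$ pointwise. Since $f$ is small in $L^\infty_xL^2_v$, the collision frequency of $F$ is at least $c\jv$. Therefore, pointwise,
\[
\p_te+v\cdot\nabla e+c\jv e\le2\Gamma_+(\sqrt\mu+|f|,e).
\]
Pair this with $\zeta^2e$ and use the stated bounds on $\Gamma_+$. We get \eqref{uniq} again, with $\check f=f$. So $e(0)=0$ implies $e=0$. \qed

\begin{Rem}\label{rem}
Suppose that $\Sigma=\R^2$ and that, in addition, $Pw_0\in\dot H^{-1}$, with no smallness. Then the affine map with source $\Gamma(2\phi+w,V)$ and data $w_0$ is a contraction for both $N_\kappa$ and $N_2$. Since $N_2\le N_\kappa$, its fixed point for $N_\kappa$ is $w$. Hence
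\[
\|w(t)\|_2\le C\big(\varepsilon+\|Pw_0\|_{\dot H^{-1}}\big)\tau^{-1/4+\kappa}.
\]
\end{Rem}

\section{The a priori estimate}\label{S4}

\subsection{Estimate for the adjoint equation}
We linearize at the local Maxwellian $M_{\bar U}$, and put
\[
\mathcal L=L-2\Gamma(\mx(\bar U),\cdot),\qquad\mathcal L^*=L-B,\qquad\langle Bh,w\rangle=2\langle h,\Gamma(\mx(\bar U),w)\rangle .
\]
Then $B=BP^\perp$ and $|Bh|_*\le C\delta|h|_\nu$. So $\mathcal M=P^\perp\mathcal L^*$ is coercive on $\Nul^\perp$ for the norm $|\cdot|_\nu$. Given $t_*>0$ and $S\in L^2(0,t_*;H^2(\Dom;\Nul))$, let $h$ solve
\begin{equation}\label{adj}
-\p_th-v\cdot\nabla h+\mathcal L^*h=S,\qquad h(t_*)=0 .
\end{equation}
Write
\[
z=Ph,\qquad g=P^\perp h,\qquad \mathsf k=g-\mathcal M^{-1}P^\perp v\cdot\nabla z .
\]
Thus $\mathsf k$ is the Chapman--Enskog remainder, and
\begin{equation}\label{gk}
|g-\mathsf k|_\nu\le C|\nabla z| .
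\end{equation}
The dissipation is
\[
\cD=\cD_0+\cD_1+\|\mathsf k\|_\nu^2+\|\sqrt\omega\,\nabla z\|^2,\qquad\cD_0=\|\nabla g\|_{1,\nu}^2,\quad\cD_1=\|\nabla^2z\|^2 .
\]

\begin{Lem}\label{adjlem}
If $\delta$ is small, there is a functional $\cE\simeq\|\nabla h\|_1^2+\|g\|^2$ such that
\begin{equation}\label{adjest}
-\cE'+c\,\cD\le C\|S\|_2^2 .
\end{equation}
\end{Lem}

\begin{proof}
Let $K\ge1$ be a constant to be chosen, and assume that $K\delta$ is small. In Steps 1--4, constants do not depend on $K$. Repeated indices $j,k$ are summed from $1$ to $3$. Put
\[
a=1+K\int_{-\infty}^{x_1}(m_1-m_3)\,dx_1,\qquad\Err=K\delta\,\cD+\|S\|_2\cD^{1/2}+\|S\|_2^2 .
\]
Then $a=1+O(K\delta)$, $\p_1a=K(m_1-m_3)$ and $\p_ta=K(s_3m_3-s_1m_1)$. By \eqref{dir},
\begin{equation}\label{dU}
\p_1\bar U=-\sum_{i=1,3}m_ir_i+O(\delta\omega),\qquad\p_t\bar U=\sum_{i=1,3}\lambda_im_ir_i+O(\delta\omega).
\end{equation}

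\noindent\emph{Step 1: the fluid equation.}
Set $(f,y)_U=\int fy\,M_U\mu^{-1}dv$ for $y\in\Nul$. Define the projection $\Pi$ onto $\Nul$, and operators $A_k$ and $\sH$ on $\Nul$, by
\[
(\Pi f,y)_U=(f,y)_U,\qquad A_k=\Pi v_k,\qquad\langle\sH y,y'\rangle=(y,y')_U\qquad(y,y'\in\Nul).
\]
These depend smoothly on $U$, and we evaluate them at $U=\bar U$. The operators $\sH$ and $\sH A_k$ are symmetric. At $U=0$ we have $\Pi=P$, $\sH=I$ and $A_1=A$. Since $\mathcal L(yM_{\bar U}/\mu)=0$ for $y\in\Nul$, we have $\Pi\mathcal L^*=0$.

The operator $J=\Pi-P$ vanishes on $\Nul$ and satisfies $|Jf|\le C\delta|f|_*$. The first and second space-time derivatives of $J$ and $B$ obey the same bounds as $J$ and $B$, with $\omega$ in place of $\delta$. As $\omega\le\delta\sqrt\omega$, \eqref{gk} gives
\begin{equation}\label{basic}
\|\omega g\|_\nu+\|\omega\nabla z\|+\|\nabla(Bg)\|_{1,*}+\|\nabla(Jg)\|_1\le C\delta\,\cD^{1/2}.
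\end{equation}
Let $Z=\Pi h=z+Jg$. Applying $\Pi$ to \eqref{adj} gives
\[
-\p_tZ-A_k\p_kZ=\cR:=S+Pv\cdot\nabla g+\big[Jv\cdot\nabla g-(\p_tJ)g-A_k\p_k(Jg)\big].
\]
By \eqref{basic}, the bracket is $O(\delta\cD^{1/2})$ in $L^2$. The derivatives $Y_j=\p_jZ$ satisfy
\begin{equation}\label{Yeq}
-\p_tY_j-A_k\p_kY_j-(\p_jA_k)Y_k=\p_j\cR,
\end{equation}
where $\p_jA_k=0$ unless $j=1$. We write $Y=(Y_1,Y_2,Y_3)$. Note that $\|Y-\nabla z\|_1\le C\delta\cD^{1/2}$ and $\int\omega|Y|^2dx\le C\cD$.

\smallskip\noindent\emph{Step 2: the weighted entropy estimate.}
Pair \eqref{Yeq} with $a\sH Y_j$ and integrate by parts. This gives
\begin{equation}\label{ent}
-\frac12\frac d{dt}\int a\langle\sH Y_j,Y_j\rangle dx+\int\mathcal Q\,dx=-\int\langle\p_j(a\sH Y_j),\cR\rangle dx,
\end{equation}
where
\[
\mathcal Q=\tfrac12\big\langle[\p_t(a\sH)+\p_1(a\sH A_1)]Y_j,Y_j\big\rangle-a\langle\sH Y_1,(\p_1A_k)Y_k\rangle .
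\]
By \eqref{basic}, $\|\p_j(a\sH Y_j)-\Delta z\|\le CK\delta\cD^{1/2}$. So the right side of \eqref{ent} equals
\begin{equation}\label{cross}
-\int\langle\Delta z,v\cdot\nabla g\rangle dx+O(\Err).
\end{equation}

The microscopic part of \eqref{adj} is
\begin{equation}\label{geq}
-\p_tg-P^\perp v\cdot\nabla(z+g)+Lg=P^\perp Bg .
\end{equation}
Apply $\p_j$ and pair with $\p_jg$. After two integrations by parts in the term containing $z$,
\[
-\frac12\frac d{dt}\|\nabla g\|^2+\sigma\|\nabla g\|_\nu^2\le\int\langle\Delta z,v\cdot\nabla g\rangle dx+C\delta\cD .
\]
The integral cancels the one in \eqref{cross}. For second derivatives, the unweighted energy estimate for \eqref{adj} and \eqref{basic} give
\[
-\frac12\frac d{dt}\|\nabla^2h\|^2+\sigma\|\nabla^2g\|_\nu^2\le C\,\Err .
\]

We now expand $\mathcal Q$. The operators $A-\lambda_1$ and $\lambda_3-A$ are nonnegative, and we denote them by $|A-\lambda_i|$. Then
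\[
\p_ta+A_1\p_1a=K\sum_{i=1,3}m_i|A-\lambda_i|+O(K\delta\omega).
\]
For fixed $i$, let a dot denote the derivative at $U=0$ in the direction $r_i$, and define
\[
q_i(Y)=-\tfrac12\big\langle[\dot\sH(A-\lambda_i)+\dot A_1]Y_j,Y_j\big\rangle+\langle Y_1,\dot A_kY_k\rangle .
\]
By \eqref{dU},
\[
\mathcal Q=\sum_{i=1,3}m_i\Big[\frac K2\big\langle|A-\lambda_i|Y_j,Y_j\big\rangle+q_i(Y)\Big]+O(K\delta\omega|Y|^2).
\]
Thus $\cE_1=\frac12\int a\langle\sH Y_j,Y_j\rangle dx+\frac12\|\nabla g\|^2+\frac12\|\nabla^2h\|^2$ satisfies
\begin{equation}\label{E1}
-\cE_1'+c\cD_0+\sum_{i=1,3}\int m_i\Big[\frac K2\big\langle|A-\lambda_i|Y_j,Y_j\big\rangle+q_i(Y)\Big]dx\le C\,\Err .
\end{equation}

The substitution $v\mapsto u+\sqrt\theta\,v$ shows that $A_1(U)$ is conjugate to $u_1+\sqrt\theta A$. In the direction $r_i$ we have $\dot u_1=1/\sqrt2$ and $\dot\theta=\sqrt2\lambda_i/5$. First-order perturbation of the simple eigenvalue $\lambda_i$ now gives
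\begin{equation}\label{gnl}
q_i(r_i,0,0)=\tfrac12\langle\dot A_1r_i,r_i\rangle=\tfrac12\big(\dot u_1+\tfrac12\lambda_i\dot\theta\big)=\tfrac{\sqrt2}3>0 .
\end{equation}
This is where compressibility enters. On $(0,r_i,0)$ and $(0,0,r_i)$ the form $q_i$ has the opposite sign. As in \cite{HX}, a curl controls these two directions.

\smallskip\noindent\emph{Step 3: the curl.}
For $y\in\Nul$ put
\[
\mathsf p_l(y)=\big(y,(v_l-u_l)\sqrt\mu\big)_{\bar U},\qquad\varpi(y)=\tfrac13\big(y,|v-u|^2\sqrt\mu\big)_{\bar U}.
\]
The traceless part of $(v-u)\otimes(v-u)$ is orthogonal to the collision invariants in $L^2(M_{\bar U}dv)$. Therefore
\[
\mathsf p_l(A_ky)=u_k\mathsf p_l(y)+\delta_{kl}\varpi(y),
\]
with the Kronecker symbol $\delta_{kl}$. For $l=2,3$ define $\Omega_l=\mathsf p_l(Y_1)-\mathsf p_1(Y_l)$. Since $\p_lY_1=\p_1Y_l$, the terms containing $\varpi$ cancel when we use \eqref{Yeq}, and we get
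\[
-\p_t\Omega_l-u\cdot\nabla\Omega_l=\mathsf p_l(\p_1\cR)-\mathsf p_1(\p_l\cR)+O\big((m_1+m_3+\delta\omega)|Y|\big).
\]
Multiply by $a\Omega_l$ and integrate. After an integration by parts, the terms containing $\cR$ are at most
\[
C\|\cR\|\big(\|\nabla Y\|+K\|\omega Y\|\big)\le C(\cD_0+\cD_1+\Err).
\]
The transport terms produce $\frac12(\p_ta+\p_1(au_1))|\Omega|^2$ on the left. Here $\p_ta\ge K(m_1+m_3)$ and $u_1\p_1a=O(K\delta\omega)$. Also $\Omega=\Omega^0+O(\delta|Y|)$, where
\[
\Omega^0_l=\langle Y_1,v_l\sqrt\mu\rangle-\langle Y_l,v_1\sqrt\mu\rangle .
\]
Hence $\cE_2=\frac12\int a|\Omega|^2dx$ satisfies, for some constant $C_0$,
\begin{equation}\label{E2}
-\cE_2'+\sum_{i=1,3}\int m_i\Big[\frac K2|\Omega^0|^2-C_0|Y||\Omega^0|\Big]dx\le C(\cD_0+\cD_1+\Err).
\end{equation}

\noindent\emph{Step 4: the remaining dissipation.}
Apply Lemma \ref{kaw} to $\p_jh$, whose source is $L\p_jg-\p_j(Bg)-\p_jS$. With $\cE_3=-\sum_jI(\p_jh)$ we get
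\begin{equation}\label{E3}
-\cE_3'+c\cD_1\le C(\cD_0+\Err).
\end{equation}
By \eqref{geq} and \eqref{adj},
\begin{gather}
-\p_t\mathsf k+\mathcal M\mathsf k=P^\perp v\cdot\nabla g+\p_t\big(\mathcal M^{-1}P^\perp v\cdot\nabla z\big),\label{keq}\\
-\p_tz=Pv\cdot\nabla h+PBg+S .\label{zeq}
\end{gather}
The last term of \eqref{keq} is $O(\omega|\nabla z|+|\nabla\p_tz|)$. Pair \eqref{keq} with $\mathsf k$, and use \eqref{zeq} and \eqref{basic}. This gives
\begin{equation}\label{E4}
-\frac d{dt}\|\mathsf k\|^2+c\|\mathsf k\|_\nu^2\le C(\cD_0+\cD_1+\Err).
\end{equation}

\noindent\emph{Step 5: choice of constants.}
Let $\cE=\cE_1+\eta_1\cE_3+\eta_2(\cE_2+\|\mathsf k\|^2)$. Choose first $\eta_1$ and then $\eta_2$ small, independently of $K$ and $\delta$. Adding \eqref{E1}, \eqref{E2}, \eqref{E3} and \eqref{E4} with these coefficients gives
\[
-\cE'+c\big(\cD_0+\cD_1+\|\mathsf k\|_\nu^2\big)+\sum_{i=1,3}\int m_i\Big[\frac K2\mathcal P_i(Y)+q_i(Y)-\eta_2C_0|Y||\Omega^0|\Big]dx\le C\,\Err,
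\]
where $\mathcal P_i(Y)=\langle|A-\lambda_i|Y_j,Y_j\rangle+\eta_2|\Omega^0|^2\ge0$.

Suppose that $\mathcal P_i(Y)=0$. Then $Y_j=y_jr_i$ for some numbers $y_j$, and $0=\Omega_l^0=-y_l/\sqrt2$ for $l=2,3$. So $Y$ is a multiple of $(r_i,0,0)$. On this line the square bracket equals $\frac{\sqrt2}3|Y|^2$, by \eqref{gnl}. The bracket is continuous and homogeneous of degree two. By compactness of the unit sphere of $\Nul^3$, we can fix $K$ so large that it is at least $\frac14|Y|^2$ for all $Y$ and for $i=1,3$.

By \eqref{hardy} and \eqref{basic},
\[
\|\sqrt\omega\,\nabla z\|^2\le C\sum_{i=1,3}\int m_i|Y|^2dx+C\cD_1+C\delta^2\cD .
\]
Hence $-\cE'+c\cD\le C\,\Err$. Taking $\delta$ small and using Young's inequality gives \eqref{adjest}. The equivalence $\cE\simeq\|\nabla h\|_1^2+\|g\|^2$ follows from \eqref{gk}, the bound on $I$, and $\|Y-\nabla z\|\le C\delta\|g\|_1$.
\end{proof}

Let $\beta\in\{\kappa,2\}$, and suppose that
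\begin{equation}\label{Snorm}
\int_0^{t_*}\tau^{2\beta}\|S\|_2^2\,dt\le1 .
\end{equation}
Multiply \eqref{adjest} by $\tau^{2\beta}$ and integrate backward from $t_*$. The derivative of the weight has the good sign, so
\[
\sup_{[0,t_*]}\tau^{2\beta}\cE+\int_0^{t_*}\tau^{2\beta}\big(\cD+\tau^{-1}\cE\big)dt\le C .
\]
In view of \eqref{gk}, we obtain the following bounds, uniformly in $t_*$:
\begin{gather}
\|\nabla z(0)\|+\|g(0)\|+\int_0^{t_*}\tau^{4\beta}\|\nabla z\|^2\|\nabla^2z\|^2dt\le C,\label{w1}\\
\int_0^{t_*}\tau^{2\beta}\Big\{\|\mathsf k\|_\nu^2+\|\sqrt\omega\,g\|_\nu^2+\tau^{-1}\big(\|g\|_\nu^2+\|\nabla h\|_\nu^2\big)\Big\}dt\le C .\label{w2}
\end{gather}
If $\beta=2$, then \eqref{zeq}, \eqref{w2} and the Cauchy--Schwarz inequality also give
\begin{equation}\label{w3}
\|z(0)\|\le C\int_0^{t_*}\big(\|\nabla h\|+\|g\|_\nu+\|S\|\big)dt\le C .
\end{equation}

\subsection{Higher-order estimate}
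The constant-coefficient equation controls everything except the low frequencies of the fluid part. We measure these by
\[
\cW(W)_j=\|PW\|_{L^2(j,j+1;H^{-2}(\Dom))} .
\]

\begin{Lem}\label{damp}
Let $n\in\{1,2\}$, $q\in\{2,\infty\}$ and $\gamma\in\R$. If $\delta+|\alpha_2|$ is small in terms of $\gamma$, solutions of \eqref{lin} satisfy
\[
[\cX_n(W)]_{q,\gamma}\le C_\gamma\big(\|W(0)\|_n+[\cX_n^*(G)]_{q,\gamma}+[\cW(W)]_{q,\gamma}\big).
\]
The same holds when all sequences are restricted to $j<t_*$, for any integer $t_*$.
\end{Lem}

\begin{proof}
Let $\check G=G+2\Gamma(\ft,W)$. For small $\eta$, the functional
\[
E=\|W\|_n^2+\eta\sum_{|\alpha|<n}I(\p_x^\alpha W)
\]
is equivalent to $\|W\|_n^2$. Combine the energy estimate for $\Lambda W=\check G$ with Lemma \ref{kaw} and the inequality $\|PW\|\le C\|PW\|_{H^{-2}}+C\|\nabla PW\|$. This gives
\[
E'+c\|W\|_{n,\nu}^2\le C\big(\|\check G\|_{n,*}^2+\|PW\|_{H^{-2}}^2\big).
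\]
Since $E\le C\|W\|_{n,\nu}^2$, integration yields
\[
\cX_n(W)_j\le Ce^{-cj}\|W(0)\|_n+C\sum_{i\le j}e^{-c(j-i)}\big(\cX_n^*(\check G)_i+\cW(W)_i\big).
\]
Convolution with an exponentially decaying sequence is bounded for $[\cdot]_{q,\gamma}$. By \eqref{a1},
\[
\cX_n^*(\Gamma(\ft,W))\le C(\delta+|\alpha_2|)\cX_n(W).
\]
This term is absorbed on $j<t_*$, where all norms of $W$ are finite. Then let $t_*\to\infty$.
\end{proof}

\subsection{Lower-order estimate by duality}

\begin{Lem}\label{dual}
Let $n\in\{1,2\}$, $\beta\in\{\kappa,2\}$, and let $\delta+|\alpha_2|$ be small. Suppose that $W$ solves \eqref{lin} with
\[
G=G_0+\dv\mathbf G+\sum_m\Gamma(p_m,V_m),\qquad PG_0=0 .
\]
Then $[\cX_n(W)]_{2,-\beta}\le C\mathsf M$, where
\begin{align*}
\mathsf M={}&\|W(0)\|_n+\mathbf 1_{\beta=\kappa}\|PW(0)\|_{\dot H^{-1}}+\sum_m[\cB_n(p_m,V_m)]_{\frac43,-\beta}\\
&+\Big(\int_0^\infty\tau^{1-2\beta}\big(\|G_0\|_{n,*}^2+\|\mathbf G\|_{n+1,*}^2\big)dt\Big)^{1/2}.
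\end{align*}
\end{Lem}

\begin{proof}
Fix an integer $t_*$ and restrict all sequences to $j<t_*$. Let $S$ satisfy \eqref{Snorm}, and let $h$ solve \eqref{adj}. With $\tilde p=\ft-\mx(\bar U)$, equation \eqref{lin} reads
\[
\p_tW+v\cdot\nabla W+\mathcal LW=2\Gamma(\tilde p,W)+G .
\]
Pair it with $h$ and integrate over $(0,t_*)\times\Dom$:
\begin{align*}
\iint\langle PW,S\rangle={}&\int\langle W(0),h(0)\rangle dx+\iint\big(\langle G_0,g\rangle-\langle\mathbf G,\nabla h\rangle\big)\\
&+\sum_m\iint\langle\Gamma(p_m,V_m),g\rangle+2\iint\langle\Gamma(\tilde p,W),g\rangle .
\end{align*}
We bound the four terms on the right in turn.

The first is the integral of $\langle PW(0),z(0)\rangle+\langle W(0),g(0)\rangle$. It is at most $C\mathsf M$, by \eqref{w1} when $\beta=\kappa$, and by \eqref{w1} and \eqref{w3} when $\beta=2$.

The second is at most $C\mathsf M$, by \eqref{w2}.

In the third we use $|g|_\nu\le|\mathsf k|_\nu+C|\nabla z|$. The part with $\mathsf k$ is at most $C\mathsf M$, by \eqref{p1}, \eqref{w2} and $\ell^{4/3}\subset\ell^2$. For the part with $\nabla z$, apply \eqref{p2}, then H\"older's inequality in $j$ with exponents $\frac43$ and $4$, and then \eqref{w1}. This again gives $C\mathsf M$.

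By \eqref{a2} and \eqref{w2}, the fourth is at most
\[
C(\delta+|\alpha_2|)\iint|W|_\nu\big(\sqrt\omega+\tau^{-1/2}\big)|g|_\nu\le C(\delta+|\alpha_2|)[\cX_n(W)]_{2,-\beta}.
\]

Taking the supremum over $S$, we conclude that
\[
[\cW(W)]_{2,-\beta}\le C\mathsf M+C(\delta+|\alpha_2|)[\cX_n(W)]_{2,-\beta}.
\]
Also $[\cX_n^*(G)]_{2,-\beta}\le C\mathsf M$, by \eqref{p1}. Insert both bounds in Lemma \ref{damp}, absorb the small term, and let $t_*\to\infty$.
\end{proof}

\subsection{Time decay and proof of Proposition \ref{ape}}
Let $\mathsf M_0$ be the quantity in parentheses in Proposition \ref{ape}. To shorten notation we treat a single bilinear term $\Gamma(p,V)$.

We have $[a]_{4,\frac18-\gamma}^2\le[a]_{2,-\gamma}[a]_{\infty,\frac14-\gamma}$ for every sequence $a$ and every $\gamma$. Since $2\kappa\le\frac18$, this gives
\begin{equation}\label{l4}
[\cU_2(p)]_{4,0}\le N^{\uloc}(p),\qquad[\cX_2(V)]_{4,2\kappa-\beta}\le N_\beta(V).
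\end{equation}

\noindent\emph{Step 1: the solution.}
By H\"older's inequality and \eqref{l4},
\[
[\cB_2(p,V)]_{\frac43,-\beta}\le[\cU_2(p)]_{4,0}[\cX_2(V)]_{2,-\beta}\le\mathsf M_0 .
\]
The residual is covered by \eqref{a3}, because $\int_0^\infty\tau^{-1-2\beta}dt<\infty$. Lemma \ref{dual} with $n=2$ gives
\begin{equation}\label{f1}
[\cX_2(W)]_{2,-\beta}\le C\mathsf M_0 .
\end{equation}

\noindent\emph{Step 2: its derivative along $T$.}
To keep the conservative structure we use
\[
\hat TW=\p_tW+\p_1(bW)=TW+(\p_1b)W .
\]
Direct differentiation gives
\[
\Lambda\hat TW=\hat T\Lambda W+\p_1\big((\p_tb+v_1\p_1b)W\big),\qquad\hat T\Gamma(p,V)=\Gamma(p,\hat TV)+\Gamma(Tp,V).
\]
By \eqref{lin}, with $e_1=(1,0,0)$,
\begin{equation}\label{TW}
\hat TW=\dv\big((be_1-v)W\big)-LW+2\Gamma(\ft,W)+G .
\end{equation}
It follows that $\widetilde W=\tau^{1/2}\hat TW$ solves \eqref{lin} with source $H_0+\dv\mathbf H+\widetilde G$, where
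\begin{align*}
H_0&=2\tau^{1/2}\Gamma(T\ft,W)+\tfrac12\tau^{-1/2}\big(2\Gamma(\ft,W)-LW\big),\\
\mathbf H&=\tau^{1/2}(\p_tb+v_1\p_1b)We_1+\tfrac12\tau^{-1/2}(be_1-v)W,\\
\widetilde G&=\tau^{1/2}\hat TG+\tfrac12\tau^{-1/2}G .
\end{align*}
We apply Lemma \ref{dual} to $\widetilde W$ with $n=1$, and check that each contribution to $\mathsf M$ is at most $C\mathsf M_0$.

We have $PH_0=0$. By \eqref{a1} and the bounds on $b$,
\[
\|H_0\|_{1,*}+\|\mathbf H\|_{2,*}\le C\tau^{-1/2}\|W\|_{2,\nu}.
\]
So these terms are controlled by \eqref{f1}.

For the residual, $\hat TR=TR_0+(\p_1b)R_0+\p_1(TR_1)$. By \eqref{a3}, its contribution to $\widetilde G$ has the form $G_0+\dv\mathbf G$, with $PG_0=0$ and
\[
\|G_0\|_{1,*}+\|\mathbf G\|_{2,*}\le C\iota(|\alpha_2|+\cI)\tau^{-1}.
\]

The bilinear part of $\widetilde G$ is
\[
\Gamma\big(p,\tau^{1/2}\hat TV+\tfrac12\tau^{-1/2}V\big)+\Gamma\big(\tau^{1/2}Tp,V\big).
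\]
The quantities $[\cB_1]_{\frac43,-\beta}$ for these two terms are bounded by constant multiples of
\[
[\cU_2(p)]_{4,0}\big([\cX_1(TV)]_{2,\frac12-\beta}+[\cX_1(V)]_{2,-\beta}\big)\quad\text{and}\quad[\cU_1(Tp)]_{2,\frac12-2\kappa}[\cX_2(V)]_{4,2\kappa-\beta},
\]
respectively. By \eqref{l4}, both are at most $N^{\uloc}(p)N_\beta(V)$.

Finally, $\|\widetilde W(0)\|_1\le\|\p_tW(0)\|_1+C\|W(0)\|_2$. By \eqref{TW}, $P\widetilde W(0)$ is a divergence, and
\[
\|P\widetilde W(0)\|_{\dot H^{-1}}\le C\|W(0)\|+C\iota\|R_1(0)\| .
\]
Thus $[\cX_1(\widetilde W)]_{2,-\beta}\le C\mathsf M_0$. Together with \eqref{f1}, this gives
\begin{equation}\label{f2}
[\cX_1(TW)]_{2,\frac12-\beta}\le C\mathsf M_0 .
\end{equation}

\noindent\emph{Step 3: the pointwise bound in time.}
We have
\[
\frac d{dt}\|W\|^2=\int\big(2\langle W,TW\rangle+(\p_1b)|W|^2\big)dx .
\]
Multiply by $\tau^{1/2-2\beta}$ and integrate in time. By \eqref{f1} and \eqref{f2},
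\[
\sup_t\tau^{\frac12-2\beta}\|W\|^2\le\|W(0)\|^2+C\int_0^\infty\tau^{-2\beta}\big(\|W\|^2+\tau\|TW\|^2\big)dt\le C\mathsf M_0^2 .
\]
Hence $[\cW(W)]_{\infty,\frac14-\beta}\le C\mathsf M_0$. By \eqref{p1} and \eqref{a3}, also $[\cX_2^*(G)]_{\infty,\frac14-\beta}\le C\mathsf M_0$. Lemma \ref{damp} with $q=\infty$ now gives
\[
[\cX_2(W)]_{\infty,\frac14-\beta}\le C\mathsf M_0 .
\]
With \eqref{f1} and \eqref{f2}, this proves Proposition \ref{ape}, and completes the proof of Theorem \ref{mt}. \qed

\end{document}
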